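# Length tilts of length hearts and Asai's bicompactness conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broomhead, Coelho Simões, Pauksztello and Woolf characterised when a *simple* tilt of a length heart is again a length heart. We treat arbitrary Happel–Reiten–Smalø tilts. Let $\mathcal H$ be a Hom-finite length heart with finitely many simple objects. We prove that its tilt at a torsion pair is length if and only if the torsion class is generated by one object and the torsion-free class is cogenerated by one object. As a consequence we prove Asai's conjecture that bicompact torsion classes are functorially finite, for all finite-dimensional algebras over all fields.

## 1. Introduction

Throughout, $k$ is an arbitrary field, abelian and triangulated categories are essentially small, and "heart" means the heart of a bounded t-structure. Modules are finite-dimensional unless stated otherwise.

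Let $\mathcal H$ be a length heart in a triangulated category $\mathcal D$, and let $(\mathcal T,\mathcal F)$ be a torsion pair in $\mathcal H$. Its tilt [HRS] is the heart
$$\mathcal K=\mathcal F[1]*\mathcal T .$$
The right tilt of [BCPW] is $\mathcal K[-1]$. We ask when $\mathcal K$ is a length category.

**Definition.** A *generating pair* for $(\mathcal T,\mathcal F)$ consists of objects $M\in\mathcal T$ and $N\in\mathcal F$ such that
$$\operatorname{Hom}(M,X)\ne0\ \text{ for all }0\neq X\in\mathcal T,\qquad \operatorname{Hom}(Y,N)\ne0\ \text{ for all }0\ne Y\in\mathcal F .$$
Equivalently, $\mathcal T$ is the smallest torsion class containing $M$, and $\mathcal F$ is the smallest torsion-free class containing $N$. Following [A], the torsion pair is *bicompact* if it has a generating pair.

### Previously known results

* **Simple tilts.** Suppose that $\mathcal D$ is Hom-finite and Krull–Schmidt, that $\mathcal H$ has finitely many simples, and that $\mathcal T$ is the extension closure of a set $\mathcal S$ of simples. By [BCPW, Theorem A], the following are equivalent:
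  * $\mathcal K$ is length;
  * $u[1]$ has a right $\mathcal T$-approximation for each simple $u\notin\mathcal S$;
  * some stability condition with heart $\mathcal H$ has $\mathcal P(1)=\mathcal T$ and $\mathcal P(0,\varphi]=\mathcal F$ for some $0<\varphi<1$.
* **A numerical criterion.** Suppose that $\mathcal H$ has finitely many simples. An arbitrary tilt $\mathcal K$ is length if and only if the cone of linear forms on $K_0(\mathcal D)$ that are non-negative on $\mathcal K$ is full-dimensional [BPPW, §5].
* **Module categories.** For $\mathcal H=\operatorname{mod}\Lambda$ with $\Lambda$ a finite-dimensional algebra, $\mathcal K$ is length if and only if $\mathcal T$ is functorially finite [KY, AIR]. Functorially finite torsion classes are bicompact [Sm], and Asai conjectured the converse [A, Conjecture 1.2]. He proved it in three cases [A, Theorems 1.3–1.5]:
  * $\Lambda$ is hereditary and $k$ is algebraically closed;
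  * $\mathcal T$ is a semistable torsion class;
  * no nonzero objects of $\mathcal T$ and $\mathcal F$ have the same class in $K_0$.

To my knowledge, Asai's conjecture has remained open in general.

### New results

**Theorem 1.** *Let $\mathcal H$ be a heart in a triangulated category $\mathcal D$. Suppose that $\mathcal H$ is a Hom-finite $k$-linear length category with finitely many simple objects. For any torsion pair $(\mathcal T,\mathcal F)$ in $\mathcal H$, with tilt $\mathcal K$, the following are equivalent.*

* **(a)** *$\mathcal K$ is a length category.*
* **(b)** *$(\mathcal T,\mathcal F)$ is bicompact.*
* **(c)** *$\mathcal K$ has finitely many simple objects, and every nonzero object of $\mathcal K$ has a simple subobject and a simple quotient.*
* **(d)** *Some homomorphism $\theta\colon K_0(\mathcal H)\to\mathbb Z$ is positive on all nonzero objects of $\mathcal T$ and negative on all nonzero objects of $\mathcal F$.*
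* **(e)** *There are a stability condition $(Z,\mathcal P)$ and numbers $0<\varphi<\psi\le1$ with $\mathcal P(0,1]=\mathcal H$, $\mathcal T=\mathcal P[\psi,1]$ and $\mathcal F=\mathcal P(0,\varphi]$.*

As in [BCPW], stability conditions satisfy the support property.

The new content is that (b), or (c), implies the other conditions with no numerical hypothesis. The equivalence of (a), (d) and (e) is essentially the criterion of [BPPW].

Compared with [BCPW, Theorem A], the torsion pair is arbitrary, and only $\mathcal H$ needs to be Hom-finite. Section 8 explains how the conditions of that theorem specialise from ours.

**Corollary 2 (Asai's conjecture).** *Let $\Lambda$ be a finite-dimensional algebra over any field. A torsion class in $\operatorname{mod}\Lambda$ is functorially finite if and only if it is bicompact.*

**Corollary 3.** *For hearts as in Theorem 1, any isomorphism between their lattices of torsion classes preserves the property of having a length tilt. In particular, the abstract lattice of torsion classes of $\operatorname{mod}\Lambda$ determines which of its elements are functorially finite.*

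**Corollary 4.** *Let $M,N\in\operatorname{mod}\Lambda$ satisfy $\operatorname{Hom}(M,N)=0$. If some nonzero, possibly infinite-dimensional, module $X$ satisfies $\operatorname{Hom}(M,X)=0=\operatorname{Hom}(X,N)$, then so does some nonzero finite-dimensional module.*

### Method

Assume (b), and let $\overline{\mathcal K}$ be the quotient of $\mathcal K$ by its objects of finite length. We prove three statements.

1. No object of $\overline{\mathcal K}$ is a proper subquotient of itself (Section 4).
2. If $\overline{\mathcal K}\neq0$, then it has a simple object (Section 5).
3. $\overline{\mathcal K}$ has no simple object (Section 6).

Hence $\overline{\mathcal K}=0$. The first step adapts an idea from Kronecker's theory of matrix pencils. The third uses determinantal semi-invariants, which also underlie part of Asai's treatment of semistable torsion classes.

## 2. Preliminaries

**Hearts.** The short exact sequences in a heart are the triangles with all three terms in that heart. The Grothendieck group of a heart is that of the ambient triangulated category.

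The pair $(\mathcal F[1],\mathcal T)$ is a torsion pair in $\mathcal K$, and $\mathcal K\cap\mathcal H[1]=\mathcal F[1]$. We often use the following fact.

> **(E)** A short exact sequence in $\mathcal H$ with all terms in $\mathcal T$ is short exact in $\mathcal K$. The shift by $[1]$ of a short exact sequence with all terms in $\mathcal F$ is short exact in $\mathcal K$.

For any torsion pair, a simple object is either torsion or torsion-free. An *exact abelian subcategory* is a full abelian subcategory whose inclusion functor is exact.

**Lemma 2.1.** *Let $(M,N)$ be a generating pair for a torsion pair $(\mathcal T,\mathcal F)$ in a length category $\mathcal H$.*

1. *$\mathcal F=\{X:\operatorname{Hom}(M,X)=0\}$ and $\mathcal T=\{X:\operatorname{Hom}(X,N)=0\}$.*
2. *Each object of $\mathcal T$ has a finite filtration whose factors are quotients of $M$. Each object of $\mathcal F$ has a finite filtration whose factors are subobjects of $N$.*
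3. *Let $\mathcal W\subseteq\mathcal H$ be an exact abelian subcategory containing $M$ and $N$. Then $(\mathcal T\cap\mathcal W,\mathcal F\cap\mathcal W)$ is a torsion pair in $\mathcal W$ with generating pair $(M,N)$. Every simple object of $\mathcal W$ is a quotient of $M$ or a subobject of $N$.*

*Proof.* For (1), apply the definition to the torsion subobject and the torsion-free quotient of $X$.

For (2), factor out the image of a nonzero map $M\to X$ and use induction on length. The statement for $\mathcal F$ is dual.

For (3), note that $\mathcal T\cap\mathcal W$ is closed under quotients and extensions in the length category $\mathcal W$, so it is a torsion class. It contains $M$, so by (1) its right perpendicular category in $\mathcal W$ is $\mathcal F\cap\mathcal W$. A simple object of $\mathcal W$ lies in one of the two classes. It therefore receives a nonzero map from $M$ or has a nonzero map to $N$. ∎

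**Subquotients.** In an abelian category, write $Y\preceq X$ if $Y\cong X_2/X_1$ for some subobjects $X_1\subseteq X_2\subseteq X$. Call $Y$ a *proper subquotient* of $X$ if one can take $(X_1,X_2)\ne(0,X)$. The relation $\preceq$ is transitive, self-dual, compatible with direct sums, and preserved by exact functors.

**Serre quotients.** For an abelian category $\mathcal A$, let $\overline{\mathcal A}$ be its quotient by the Serre subcategory of finite length objects. We use these standard facts [G, Chapter III].

* The quotient functor is exact and is the identity on objects.
* A morphism becomes monic, respectively epic, exactly when its kernel, respectively cokernel, has finite length.
* Any two morphisms $Y\to X$ in $\overline{\mathcal A}$ are represented by morphisms $Y'\to X/X'$ in $\mathcal A$, for common subobjects $Y'$ and $X'$ with $Y/Y'$ and $X'$ of finite length.

**Two quoted results.** The first is due to Gabber [D, 2.14 and 2.17].

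> **(Q1)** Let $E$ be an object of a Hom-finite $k$-linear length category. The full subcategory $\operatorname{sq}(E)$ of subquotients of finite direct sums of copies of $E$ is equivalent to $\operatorname{mod}\Gamma$ for some finite-dimensional $k$-algebra $\Gamma$.

The second is the basic theorem on non-commutative rank; see [IQS, §1].

> **(Q2)** Let $U_0,U_1$ be vector spaces of the same finite dimension, and let $\mathcal B\subseteq\operatorname{Hom}_k(U_0,U_1)$ be a subspace. Suppose that $\dim\mathcal B(U)\ge\dim U$ for every subspace $U\subseteq U_0$, where $\mathcal B(U)=\sum_{b\in\mathcal B}b(U)$. Then $\mathcal B\otimes \operatorname{Mat}_d(k)$ contains an isomorphism $U_0^d\to U_1^d$ for some $d\geq1$.

We only need to quote (Q2) for algebraically closed fields, as the general case follows. Filtering by coordinates shows that the hypothesis passes to the diagonal action of $\mathcal B$ from $U_0^e$ to $U_1^e$. It therefore survives every finite extension of $k$, and hence extension to $\bar k$. An isomorphism found over $\bar k$ is defined over a finite extension, and restriction of scalars gives one over $k$.

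## 3. The core statement and a first reduction

Sections 3–6 prove the following theorem. Theorem 1 is deduced from it in Section 7.

**Theorem 3.1.** *Let $\Lambda$ be a finite-dimensional $k$-algebra, and let $(\mathcal T,\mathcal F)$ be a bicompact torsion pair in $\mathcal H=\operatorname{mod}\Lambda$. Then its tilt $\mathcal K\subseteq\mathcal D=D^b(\operatorname{mod}\Lambda)$ is a length category.*

We keep this notation until the end of Section 6, and fix a generating pair $(M,N)$. Note that $\mathcal K$ is Hom-finite.

**Lemma 3.2.** *The category $\mathcal K$ has finitely many simple objects. Every nonzero object of $\mathcal K$ has a simple subobject and a simple quotient.*

*Proof.* With $u$ running over the simple $\Lambda$-modules, put
$$G=M\oplus\bigoplus_{u\in\mathcal F}u[1],\qquad G'=N[1]\oplus\bigoplus_{u\in\mathcal T}u .$$
Let $0\ne X\in\mathcal K$, and take the exact sequence $0\to F[1]\to X\to T\to0$ in $\mathcal K$ with $F\in\mathcal F$ and $T\in\mathcal T$.

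If $F\neq0$, a simple submodule $u\subseteq F$ gives a nonzero composite $u[1]\to F[1]\hookrightarrow X$. If $F=0$, then $\operatorname{Hom}(M,X)\ne0$. Thus $\operatorname{Hom}(G,X)\ne0$. Dually, $\operatorname{Hom}(X,G')\ne0$.

Choose a nonzero subobject $Y\subseteq X$ with $\dim\operatorname{Hom}(G,Y)$ minimal, and a nonzero map $g\colon G\to Y$. By minimality, $g$ factors through every nonzero subobject of $Y$. Hence $\operatorname{im}g$ is simple. Dually, $X$ has a simple quotient.

Finally, let $S_1,\dots,S_n$ be pairwise non-isomorphic simple objects. Choose composites $G\twoheadrightarrow S_j\hookrightarrow G'$. They are linearly independent, because the sum of the $S_j$ in $G'$ is direct. So $n\le\dim\operatorname{Hom}(G,G')$. ∎

Let $S$ be the direct sum of the simple objects of $\mathcal K$. Then
$$\operatorname{Hom}(S,X)\neq0\neq\operatorname{Hom}(X,S)\qquad\text{for all }0\ne X\in\mathcal K. \tag{1}$$
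Write $S=M_0\oplus N_0[1]$ with $M_0\in\mathcal T$ and $N_0\in\mathcal F$. Since $\operatorname{Hom}(\mathcal F[1],\mathcal T)=0$, it follows from (1) that $(M_0,N_0)$ is a generating pair. We replace $(M,N)$ by this pair. Thus, from now on,
$$M\text{ and }N[1]\text{ are finite direct sums of simple objects of }\mathcal K. \tag{2}$$

## 4. No object of $\overline{\mathcal K}$ is a proper subquotient of itself

**Proposition 4.1.** *Let $f,g\colon Y\to X$ be morphisms in $\overline{\mathcal K}$, with $f$ monic and $g$ epic. Then both are isomorphisms. Consequently, no object of $\overline{\mathcal K}$ is a proper subquotient of itself.*

*Proof.* Up to isomorphism in $\overline{\mathcal K}$, the pair is represented by morphisms $f,g\colon Y\to X$ in $\mathcal K$. Then $\ker f$ and $\operatorname{coker}g$ have finite length. Choose such a representative with
$$\operatorname{length}(\ker f)+\operatorname{length}(\operatorname{coker}g)$$
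minimal. For an indeterminate $t$, composition with $f+tg$ gives maps of free $k[t]$-modules of finite rank:
$$\Phi\colon\operatorname{Hom}(S,Y)[t]\to\operatorname{Hom}(S,X)[t],\qquad \Psi\colon\operatorname{Hom}(X,S)[t]\to\operatorname{Hom}(Y,S)[t].$$

*Step 1: $\Phi$ and $\Psi$ are injective.* Suppose that $\Phi$ kills $\sum_{j=0}^ny_jt^j\neq0$. After dividing by a power of $t$, we may assume $y_0\ne0$. Then
$$fy_0=0,\qquad gy_j=-fy_{j+1}\quad(0\le j<n),\qquad gy_n=0 .$$
Put $Y'=\sum_j\operatorname{im}y_j$ and $X'=f(Y')$. These objects have finite length, and $g(Y')\subseteq X'$. So $f$ and $g$ induce maps $f',g'\colon Y/Y'\to X/X'$, which represent the same pair in $\overline{\mathcal K}$.

The object $\operatorname{coker}g'$ is a quotient of $\operatorname{coker}g$. Since $X'=f(Y')$, we have
$$\ker f'\cong\ker f/(\ker f\cap Y').$$
This is strictly shorter than $\ker f$, because $0\ne\operatorname{im}y_0\subseteq\ker f\cap Y'$. This contradicts minimality.

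For $\Psi$, reverse the order of the coefficients of a polynomial in its kernel. Then apply the same argument in $\mathcal K^{\mathrm{op}}$, with $f$ and $g$ interchanged.

*Step 2: $Y^d\cong X^d$ in $\mathcal K$ for some $d\geq1$.* Each of $\Phi$ and $\Psi$ has a nonzero minor whose size is the rank of its source. The ring $k[t]$ has infinitely many monic irreducible polynomials, so we may choose one, $q$, dividing neither minor. Then $\Phi$ and $\Psi$ remain injective modulo $q$.

Let $d=\deg q$, and let $C\in\operatorname{Mat}_d(k)$ be the matrix of multiplication by $t$ on $k[t]/(q)$. Set
$$h=f\otimes I_d+g\otimes C\colon\ Y^d\to X^d .$$
The map $\operatorname{Hom}(S,h)$ is the reduction of $\Phi$ modulo $q$. Since $C$ is similar to its transpose, $\operatorname{Hom}(h,S)$ is isomorphic to the reduction of $\Psi$. Both maps are injective, so
$$\operatorname{Hom}(S,\ker h)=0=\operatorname{Hom}(\operatorname{coker}h,S).$$
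By (1), $h$ is an isomorphism.

*Step 3.* The element $\alpha=h^{-1}f^{\oplus d}$ lies in the finite-dimensional algebra $\operatorname{End}_{\mathcal K}(Y^d)$. So $\alpha^mp(\alpha)=0$ for some $m\geq0$ and some $p\in k[t]$ with $p(0)\ne0$.

In $\overline{\mathcal K}$ the map $\alpha$ is monic. Hence $p(\alpha)=0$ there, and so $\alpha$ is invertible in $\overline{\mathcal K}$. Thus $f$ is invertible in $\overline{\mathcal K}$. The same argument applies to $h^{-1}g^{\oplus d}$, which is epic in $\overline{\mathcal K}$.

For the last assertion, suppose $X\cong X_2/X_1$ with $X_1\subseteq X_2\subseteq X$. Apply the result to the inclusion $X_2\to X$ and the epimorphism $X_2\to X_2/X_1\cong X$. ∎

## 5. If $\overline{\mathcal K}$ is nonzero, it has a simple object

The next lemma turns linear dependence in one fixed finite-dimensional space into the subquotient relation in $\mathcal K$.

**Lemma 5.1.** *There are a finite-dimensional vector space $V_M$ and vectors $v_L\in V_M$, indexed by the submodules $L\subseteq M$, with the following property. For every $n\ge0$, if $v_{L_0}\in\operatorname{span}(v_{L_1},\dots,v_{L_n})$, then*
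$$M/L_0\ \preceq\ \bigoplus_{j=1}^nM/L_j\quad\text{in }\mathcal K .$$

*Proof.* Put
$$U=k\oplus\operatorname{End}_k(M),\qquad V_M=\operatorname{End}_k(M)\otimes_kU.$$
For each submodule $L$, choose a $k$-linear projection $e_L\colon M\to M$ with image $L$. Set
$$x_L=(1,e_L)\in U,\qquad v_L=(1-e_L)\otimes x_L\in V_M .$$
Suppose that $v_{L_0}\in\operatorname{span}(v_{L_1},\dots,v_{L_n})$. Write $x_j$ for $x_{L_j}$.

The $\Lambda$-module $\widetilde M=\operatorname{Hom}_k(U,M)$ is a finite direct sum of copies of $M$. Since $x_j\ne0$, each of the $\Lambda$-linear maps
$$\pi_j\colon\widetilde M\to M/L_j,\qquad \xi\mapsto\xi(x_j)+L_j\qquad(0\le j\le n)$$
is surjective. Let $J=\bigcap_{j=1}^n\ker\pi_j$ and $R=\widetilde M/J$. Then $R\in\mathcal T$.

The module map $R\to\bigoplus_{j=1}^nM/L_j$ is injective, and its cokernel lies in $\mathcal T$. By (E), it is a monomorphism in $\mathcal K$. It remains to find an epimorphism $R\to M/L_0$ in $\mathcal K$.

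Let $\xi\in J$. The linear map
$$V_M\to M,\qquad a\otimes x\mapsto a(\xi(x))$$
kills $v_{L_1},\dots,v_{L_n}$, so it kills $v_{L_0}$. This says that $\xi(x_0)\in L_0$. Hence $J\subseteq\ker\pi_0$, and $\pi_0$ induces a surjection of modules $R\to M/L_0$ with kernel $(\ker\pi_0)/J$.

We show that this kernel lies in $\mathcal T$. Let
$$M'=\{\xi\in\widetilde M:\xi(x_0)=0\},$$
which is also a direct sum of copies of $M$. Given $\xi\in\ker\pi_0$, put $z=\xi(x_0)\in L_0$, and define $\eta\in\widetilde M$ by $\eta(\lambda,a)=a(z)$.

Then $\eta(x_L)=e_L(z)\in L$ for every submodule $L$, so $\eta\in J$. Also $\eta(x_0)=z$, so $\xi-\eta\in M'$. Thus $\ker\pi_0=J+M'$.

It follows that $(\ker\pi_0)/J$ is a quotient of $M'$, so it lies in $\mathcal T$. By (E), $R\to M/L_0$ is an epimorphism in $\mathcal K$. ∎

Vector space duality gives the corresponding statement for $N$. There are vectors $w_L$ in a finite-dimensional space $V_N$, indexed by the submodules $L\subseteq N$, such that
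$$w_{L_0}\in\operatorname{span}(w_{L_1},\dots,w_{L_n})\ \Longrightarrow\ L_0[1]\preceq\bigoplus_{j=1}^nL_j[1]\ \text{ in }\mathcal K.$$

Let $(B_\omega)_{\omega\in\Omega}$ be the family consisting of the objects $M/L$ for $L\subseteq M$ and the objects $L[1]$ for $L\subseteq N$. Let $v_\omega\in V=V_M\oplus V_N$ be the corresponding vectors. The following two statements hold in $\overline{\mathcal K}$.

* **(B1)** Every nonzero object has a nonzero $B_\omega$ as a subquotient.
* **(B2)** If $v_\omega\in\operatorname{span}(v_{\omega_1},\dots,v_{\omega_n})$ with $n\ge0$, then $B_\omega\preceq\bigoplus_{j}B_{\omega_j}$.

For (B1), Lemma 2.1(2) and (E) show that every object of $\mathcal K$ has a finite filtration with factors among the $B_\omega$. For (B2), project the linear relation to $V_M$ or $V_N$, and apply Lemma 5.1 or its dual.

**Proposition 5.2.** *If $\overline{\mathcal K}\ne0$, then $\overline{\mathcal K}$ has a simple object.*

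*Proof.* We work in $\overline{\mathcal K}$, and suppose that it is nonzero and has no simple object. For an object $X$, put
$$V(X)=\operatorname{span}\{v_\omega:0\ne B_\omega\preceq X\}.$$
Choose $X\ne0$ with $r=\dim V(X)$ minimal. Then $V(Y)=V(X)$ whenever $0\ne Y\preceq X$. By (B1), we may assume that $X=B_\omega$ for some $\omega$. We claim that
$$X\preceq Y_1\oplus\dots\oplus Y_r\qquad\text{for all nonzero }Y_1,\dots,Y_r\preceq X. \tag{3}$$

Since $V(Y_j)=V(X)$, we can successively choose $\omega_j$ such that $0\neq B_{\omega_j}\preceq Y_j$ and $v_{\omega_j}\notin\operatorname{span}(v_{\omega_1},\dots,v_{\omega_{j-1}})$. These $r$ vectors form a basis of $V(X)$, which contains $v_\omega$. So (B2) gives (3).

In particular $r\ge1$. Property (3) persists, with the same $r$, when $X$ is replaced by a nonzero subquotient. There are two cases.

*Case 1: every nonzero $Y\preceq X$ has a subquotient that is a direct sum of two nonzero objects.*

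By induction, $Y_1\oplus\dots\oplus Y_{r+1}\preceq X$ for some nonzero objects $Y_j$. Then (3) gives $X\oplus Y_{r+1}\preceq X$. This contradicts Proposition 4.1.

*Case 2: some nonzero $Y\preceq X$ has no such subquotient.*

Replace $X$ by $Y$. For any subobjects $A,A'\subseteq X$,
$$(A+A')/(A\cap A')\cong A/(A\cap A')\oplus A'/(A\cap A').$$
One summand must vanish, so the subobjects of $X$ are totally ordered.

Since there are no simple objects, we can choose a chain
$$0=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_r=X$$
and, in each factor $W_j=X_j/X_{j-1}$, a nonzero proper subobject $Y_j$.

Fix $j$. By (3), $X\preceq Y_j^{\,r}$. The coordinate filtration of $Y_j^{\,r}$ induces a chain
$$0=C_0\subseteq C_1\subseteq\dots\subseteq C_r=X\qquad\text{with }C_i/C_{i-1}\preceq Y_j.$$
There are $r$ intervals between consecutive $X_l$, but only $r-1$ intermediate terms $C_i$. So for some $l$, no $C_i$ lies strictly between $X_{l-1}$ and $X_l$.

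Let $i$ be least with $C_i\supsetneq X_{l-1}$. Since the subobjects of $X$ are totally ordered,
$$C_{i-1}\subseteq X_{l-1}\subseteq X_l\subseteq C_i.$$
Hence $W_l\preceq Y_j$.

We have obtained a self-map $\tau$ of $\{1,\dots,r\}$ with $W_{\tau(j)}\preceq Y_j\subsetneq W_j$ for every $j$. Choose $j$ and $m\ge1$ with $\tau^m(j)=j$. Then
$$W_j=W_{\tau^m(j)}\preceq\dots\preceq W_{\tau(j)}\preceq Y_j\subsetneq W_j.$$
This again contradicts Proposition 4.1. ∎

## 6. The category $\overline{\mathcal K}$ has no simple object

The next lemma is the known fact that semistability in the sense of King [K] is detected by determinantal semi-invariants; compare [DW]. We include its deduction from (Q2) in order to cover arbitrary fields.

**Lemma 6.1.** *Let $\Gamma$ be a finite-dimensional algebra and $\theta\colon K_0(\operatorname{mod}\Gamma)\to\mathbb Z$ a homomorphism. Let $E$ be a module with $\theta(E)=0$ and $\theta(E')\le0$ for all submodules $E'\subseteq E$. Then there are an integer $m\geq1$ and a map $\sigma\colon P_1\to P_0$ of projective modules such that $\operatorname{Hom}(\sigma,E)$ is bijective and*
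$$\dim\operatorname{Hom}(P_0,-)-\dim\operatorname{Hom}(P_1,-)=m\theta .$$

*Proof.* If $P_u$ is the projective cover of a simple module $u$, then $\dim\operatorname{Hom}(P_u,X)=[X:u]\dim\operatorname{End}(u)$. So there are projective modules $Q_0,Q_1$ for which $\dim\operatorname{Hom}(Q_0,-)-\dim\operatorname{Hom}(Q_1,-)$ is a positive integer multiple of $\theta$.

Precomposition with elements of $\operatorname{Hom}(Q_1,Q_0)$ gives a space $\mathcal B$ of linear maps
$$\operatorname{Hom}(Q_0,E)\to\operatorname{Hom}(Q_1,E).$$
These two spaces have the same dimension, since $\theta(E)=0$.

Let $U\subseteq\operatorname{Hom}(Q_0,E)$ have basis $f_1,\dots,f_s$, and let $E'$ be the image of $(f_j)\colon Q_0^s\to E$. Every map $Q_1\to E'$ lifts to $Q_0^s$, so it lies in $\mathcal B(U)$. Therefore
$$\dim\mathcal B(U)\ge\dim\operatorname{Hom}(Q_1,E')\ge\dim\operatorname{Hom}(Q_0,E')\ge\dim U .$$
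Now (Q2) gives the required map $\sigma\colon Q_1^d\to Q_0^d$. ∎

**Proposition 6.2.** *$\overline{\mathcal K}$ has no simple object.*

*Proof.* Let $\mathcal K_1\subseteq\mathcal K$ be the Serre subcategory of objects that have finite length in $\overline{\mathcal K}$. Length in $\overline{\mathcal K}$ defines a homomorphism $\theta\colon K_0(\mathcal K_1)\to\mathbb Z$. It suffices to prove that $\theta=0$. By (2), the objects $M$ and $N[1]$ lie in $\mathcal K_1$, and $\theta$ vanishes on both.

*Step 1: tilting back.* Let $\mathcal D_1\subseteq\mathcal D$ be the triangulated subcategory of objects whose cohomology with respect to $\mathcal K$ lies in $\mathcal K_1$. Then $\mathcal K_1$ is a heart in $\mathcal D_1$.

Put $\mathcal T_1=\mathcal T\cap\mathcal D_1$ and $\mathcal F_1=\mathcal F\cap\mathcal D_1$. Since $\mathcal K_1$ is a Serre subcategory of $\mathcal K$, the pair $(\mathcal F_1[1],\mathcal T_1)$ is a torsion pair in $\mathcal K_1$. Tilting and shifting shows that
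$$\mathcal W=\mathcal T_1*\mathcal F_1\subseteq\mathcal H$$
is a heart in $\mathcal D_1$.

Short exact sequences in $\mathcal W$ are triangles, so $\mathcal W$ is an exact abelian subcategory of $\mathcal H$. In particular it is a Hom-finite length category. It contains $M$ and $N$.

View $\theta$ as a function on $K_0(\mathcal W)=K_0(\mathcal D_1)=K_0(\mathcal K_1)$. Then
$$\theta\ge0\text{ on }\mathcal T\cap\mathcal W,\qquad\theta\le0\text{ on }\mathcal F\cap\mathcal W,\qquad\theta(M)=\theta(N)=0 .$$

*Step 2: applying Lemma 6.1.* Put $E=M\oplus N$. If $M'\subseteq M$ in $\mathcal W$, then $\theta(M')=-\theta(M/M')\le0$. If $N'\subseteq N$ in $\mathcal W$, then $\theta(N')\le0$. Every subobject $E'\subseteq E$ in $\mathcal W$ is an extension of such an $N'$ by such an $M'$, so $\theta(E')\le0$.

Let $\mathcal W'=\operatorname{sq}(E)$, formed in $\mathcal W$. By (Q1), $\mathcal W'\simeq\operatorname{mod}\Gamma$ for a finite-dimensional algebra $\Gamma$. By Lemma 2.1(3), $\mathcal W'$ contains all simple objects of $\mathcal W$.

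Take $\sigma\colon P_1\to P_0$ in $\mathcal W'$ as in Lemma 6.1, and put $C=\operatorname{coker}\sigma$. Since $\operatorname{Hom}(\sigma,E)$ is bijective,
$$\operatorname{Hom}(C,M\oplus N)=0,\qquad\operatorname{Ext}^1_{\mathcal W'}(C,M\oplus N)=0. \tag{4}$$
In particular $C\in\mathcal T$, by Lemma 2.1(1).

*Step 3: $C=0$.* Suppose not. Among the proper subobjects of $C$ in $\mathcal W'$ that lie in $\mathcal T$, choose a maximal one, $C'$. Put $C''=C/C'$. By (E), the projection $c\colon C\to C''$ is an epimorphism in $\mathcal K$.

Since $0\ne C''\in\mathcal T$, by (2) there is a nonzero map $g\colon M_1\to C''$, where $M_1$ is a summand of $M$ that is simple in $\mathcal K$. The object $M_1$ lies in $\mathcal W'$. Form the image of $g$ in $\mathcal W'$. Its preimage in $C$ lies in $\mathcal T$ and strictly contains $C'$, so it equals $C$. We obtain an exact sequence in $\mathcal W'$:
$$0\to L\to M_1\xrightarrow{g}C''\to0. \tag{5}$$
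Here $L\ne0$, since $\operatorname{Hom}(C,M)=0$.

As $M_1$ is simple in $\mathcal K$, the map $g$ is monic in $\mathcal K$. So its cone $L[1]$ lies in $\mathcal K$, and the connecting map $\delta\colon C''\to L[1]$ is epic in $\mathcal K$. In particular $L\in\mathcal F$, and there is a nonzero map $h\colon L\to N$.

The composite
$$C\xrightarrow{c}C''\xrightarrow{\delta}L[1]\xrightarrow{h[1]}N[1]$$
is nonzero, because $c$ and $\delta$ are epic in $\mathcal K$. It is the class of the extension obtained from (5) by pullback along $c$ and pushout along $h$. That extension lies in $\mathcal W'$ and does not split. This contradicts (4).

*Step 4.* Thus $\sigma$ is surjective, and $P_1\cong P_0\oplus P'$ for a projective object $P'$ of $\mathcal W'$. Since $\operatorname{Hom}(\sigma,E)$ is bijective, $\operatorname{Hom}(P',E)=0$. Every simple object of $\mathcal W'$ is a composition factor of $E$, so $P'=0$.

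Hence $\theta$ vanishes on $\mathcal W'$, and in particular on all simple objects of $\mathcal W$. So $\theta=0$. ∎

*Proof of Theorem 3.1.* Propositions 5.2 and 6.2 give $\overline{\mathcal K}=0$. That is, every object of $\mathcal K$ has finite length. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

**(a)⇒(c).** The simple objects of $\mathcal K$ give a basis of $K_0(\mathcal K)=K_0(\mathcal H)$, which has finite rank. The rest of (c) holds in any length category.

**(c)⇒(b).** Write the direct sum of the simple objects of $\mathcal K$ as $M\oplus N[1]$, with $M\in\mathcal T$ and $N\in\mathcal F$. Since $\operatorname{Hom}(\mathcal F[1],\mathcal T)=0$, condition (c) shows that $(M,N)$ is a generating pair.

**(b)⇒(d).** Let $(M,N)$ be a generating pair. By (Q1), the subcategory $\mathcal H'=\operatorname{sq}(M\oplus N)$ is equivalent to $\operatorname{mod}\Lambda$ for a finite-dimensional algebra $\Lambda$.

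By Lemma 2.1(3) applied to $\mathcal H$ itself, $\mathcal H'$ contains all simple objects of $\mathcal H$. So $K_0(\mathcal H')=K_0(\mathcal H)$. By the same lemma, $(\mathcal T\cap\mathcal H',\mathcal F\cap\mathcal H')$ is a bicompact torsion pair in $\mathcal H'$. By Theorem 3.1, its tilt $\mathcal K'\subseteq D^b(\operatorname{mod}\Lambda)$ is length.

Let $\theta$ be composition length in $\mathcal K'$, viewed as a function on $K_0(\mathcal K')=K_0(\mathcal H')=K_0(\mathcal H)$. It is positive on nonzero quotients of $M$ and negative on nonzero subobjects of $N$. Lemma 2.1(2) now gives (d).

**(d)⇒(a).** The function $\theta$ is additive on $\mathcal K$ and takes a positive integer value on each nonzero object. So $\theta(X)$ bounds the length of every chain of subobjects of $X$.

**(a)⇒(e).** By what we have proved, we may use both (b) and (d). Let $\ell$ be composition length in $\mathcal H$, and put $Z=-\theta+i\ell$. This is a stability function on $\mathcal H$. It has the Harder–Narasimhan property because $\mathcal H$ is length. It has the support property because $|Z(X)|\ge\ell(X)$ for $X\in\mathcal H$. So it defines a stability condition with heart $\mathcal H$ [B].

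The nonzero quotients of $M$ have finitely many classes in $K_0(\mathcal H)$, all of phase greater than $1/2$. By Lemma 2.1(2), there is $\psi\in(1/2,1]$ such that every nonzero object of $\mathcal T$ has phase at least $\psi$. Since $\mathcal T$ is closed under quotients, $\mathcal T\subseteq\mathcal P[\psi,1]$.

Dually, $\mathcal F\subseteq\mathcal P(0,\varphi]$ for some $\varphi\in(0,1/2)$. Since $\operatorname{Hom}(\mathcal P[\psi,1],\mathcal P(0,\varphi])=0$, both inclusions are equalities.

**(e)⇒(a).** We have $\mathcal K\subseteq\mathcal P[\psi,1+\varphi]$, and this interval has length less than $1$. So there is an $\mathbb R$-linear form $\lambda$ on $\mathbb C$ with $\lambda(z)\ge|z|$ on the corresponding sector.

By the support property, there is $\varepsilon>0$ with $|Z(X)|\geq\varepsilon$ for every nonzero semistable object $X$. The additive function $\lambda\circ Z$ is therefore at least $\varepsilon$ on every nonzero object of $\mathcal K$. Hence $\mathcal K$ is length. ∎

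### Proof of Corollary 2

By [Sm], the following are equivalent for a torsion pair in $\operatorname{mod}\Lambda$:

* $\mathcal T$ is functorially finite;
* $\mathcal F$ is functorially finite;
* $\mathcal T=\operatorname{Fac}M$ for some module $M$;
* $\mathcal F=\operatorname{Sub}N$ for some module $N$.

So a functorially finite torsion class is bicompact.

Conversely, suppose that $\mathcal T$ is bicompact. Then $\mathcal K$ is length by Theorem 3.1. Every length heart in $D^b(\operatorname{mod}\Lambda)$ is equivalent to the module category of a finite-dimensional algebra [KY, §5 and Theorem 6.1]. So $\mathcal K$ has a projective generator $Q$.

For $X\in\mathcal T$, take an epimorphism $Q^n\to X$ in $\mathcal K$. Its kernel has no cohomology in degree $1$, so $H^0(Q)^n\to X$ is a surjection of modules. Since $H^0(Q)\in\mathcal T$, we get $\mathcal T=\operatorname{Fac}H^0(Q)$. ∎

Alternatively, one can combine condition (d) with [A, Theorem 1.5].

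### Proof of Corollary 3

A torsion class is a compact element of the lattice of torsion classes exactly when it is generated by one object [DIRRT, Proposition 3.2]. Dually, it is cocompact exactly when its torsion-free class is cogenerated by one object. Lattice isomorphisms preserve compactness and cocompactness. Now apply Theorem 1 and Corollary 2. ∎

### Proof of Corollary 4

Suppose that no nonzero finite-dimensional module satisfies both conditions. Let $\mathcal T$ be the smallest torsion class containing $M$. Its torsion-free class is
$$\mathcal F=\{Y\in\operatorname{mod}\Lambda:\operatorname{Hom}(M,Y)=0\}.$$
Our assumptions say that $(M,N)$ is a generating pair. By Corollary 2 and [Sm], the injective cogenerator $I=\operatorname{Hom}_k(\Lambda,k)$ has a right $\mathcal F$-approximation $N'\to I$.

Let $X\ne0$ be an arbitrary module with $\operatorname{Hom}(M,X)=0$. It is the directed union of its finite-dimensional submodules $X_\alpha$, all of which lie in $\mathcal F$. So each map $\operatorname{Hom}(X_\alpha,N')\to\operatorname{Hom}(X_\alpha,I)$ is surjective.

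Inverse limits of finite-dimensional vector spaces over directed sets are exact. Hence $\operatorname{Hom}(X,N')$ surjects onto $\operatorname{Hom}(X,I)\ne0$. Since $N'$ is filtered by submodules of $N$, it follows that $\operatorname{Hom}(X,N)\ne0$. So no nonzero module satisfies both conditions. ∎

## 8. Simple tilts and sharpness

**Simple tilts.** Let $\mathcal T$ be the extension closure of a set $\mathcal S$ of simple objects of $\mathcal H$. Then $M=\bigoplus_{s\in\mathcal S}s$ generates $\mathcal T$. So Theorem 1 says that *the simple tilt is length if and only if $\mathcal F$ is cogenerated by one object.*

The approximation condition of [BCPW] is one way to produce such an object. For each simple $u\notin\mathcal S$, a right $\mathcal T$-approximation $t_u\to u[1]$ defines an extension
$$0\to u\to n_u\to t_u\to0.$$
Let $N$ be the direct sum of the torsion-free quotients of the $n_u$. Each $u$ embeds in the corresponding quotient.

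Given $0\ne Y\in\mathcal F$, choose $Y'\subseteq Y$ minimal with $Y/Y'\in\mathcal T$. Then $Y'$ has a simple quotient $u\notin\mathcal S$. By the approximation property, the map $Y'\to u$ extends to a map $Y\to n_u$. Thus $\operatorname{Hom}(Y,N)\ne0$.

To obtain the stability condition of [BCPW], replace $\ell$ in the proof of (e) by the number of composition factors outside $\mathcal S$. Then $\mathcal P(1)=\mathcal T$ and $\mathcal P(0,1/2]=\mathcal F$.

**One object cannot be replaced by a family of bounded length.** Take the Kronecker algebra over an algebraically closed field. Let $R_\lambda$, for $\lambda\in\mathbb P^1$, be the indecomposable modules of dimension vector $(1,1)$. Let $\mathcal T$ be generated by $R_0$. Then $\mathcal F$ is cogenerated by the $R_\lambda$ with $\lambda\ne0$. The nonzero object $R_0\oplus R_\infty[1]$ of $\mathcal K$ has class zero, so $\mathcal K$ is not length.

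**Corollary 4 needs the hypothesis $\operatorname{Hom}(M,N)=0$.** Consider representations of the quiver with three parallel arrows $a,b,c\colon X_1\to X_2$. For suitable finite-dimensional modules $M$ and $N$:

* injectivity of $(a\ b)\colon X_1^2\to X_2$ is the condition $\operatorname{Hom}(M,X)=0$;
* surjectivity of $c$ is the condition $\operatorname{Hom}(X,N)=0$.

These conditions have infinite-dimensional common solutions. In finite dimension they force $2\dim X_1\le\dim X_2\le\dim X_1$, and hence $X=0$.
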